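\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MC}{\mathcal{M}_C}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A direct proof that Coulomb branches have symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bellamy's theorem that every Braverman--Finkelberg--Nakajima Coulomb branch has symplectic singularities. It consists of expanding the symplectic form along a divisor and checking, by linear algebra, that there is no pole.
\end{abstract}

\maketitle

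\section{Introduction}

To a complex reductive group $G$, not necessarily connected, and a finite-dimensional $G$-module $N$, Braverman, Finkelberg and Nakajima \cite{Nakajima,BFN} attach a normal affine Poisson variety $\MC(G,N)$, the Coulomb branch. They conjectured \cite[3(iv)]{BFN} that its singularities are symplectic in Beauville's sense \cite{Beauville}. That is, the Poisson bracket should come from a symplectic form on the smooth locus, and the pull-back of this form to a resolution should have no poles. Weekes \cite{Weekes} settled the case of quivers without loops or multiple edges, and Bellamy \cite{Bellamy} settled the general case. The purpose of this note is to give a simpler proof of Bellamy's result.

\begin{thm}[Bellamy]\label{thm:main}
For every pair $(G,N)$, the singularities of $\MC(G,N)$ are symplectic.
\end{thm}

By a theorem of Kaledin \cite[Theorem~2.3]{Kaledin}, this has the following consequence, also recorded in \cite{Bellamy}.

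\begin{cor}
The number of symplectic leaves of $\MC(G,N)$ is finite.
\end{cor}

The proof in \cite{Bellamy} is a chain of reductions. A lemma transferring symplectic singularities along generically \'etale Poisson maps, combined with Beauville's result on finite quotients, reduces the problem to a torus. After $N$ is enlarged, the Coulomb branch of the torus is identified with a hypertoric variety. That variety is treated by variation of GIT, a symplectic slice theorem, and descent along a projective birational map; see also \cite{BielawskiFoscolo}. The generalizations by Ginzburg \cite{Ginzburg} and Webster \cite[Theorem~2.46]{Webster} make the same reduction to a torus.

We work instead on an arbitrary resolution of $\MC(G,N)$. Over a finite extension of the function field, the symplectic form is $\sum_j dt_j\wedge dz_j/z_j$, and the $t_j$ have no poles. So the only term that can cause a pole along a divisor $\{x=0\}$ is $d\xi\wedge dx/x$, where $\xi=\sum_j \operatorname{ord}(z_j)\,t_j$. Since the abelian monopole operators have no poles either, $\xi$ is a linear combination of those weights of $N$ that vanish on the divisor. Hence $\xi$ vanishes there too, and this removes the pole. The same computation covers all $G$ and $N$, and none of the tools in the previous paragraph is needed. Apart from textbook material, we quote only the facts from \cite{BFN} listed in Section~\ref{sec:coulomb}. The non-degeneracy of the bracket on the smooth locus \cite[Proposition~6.15]{BFN}, which is an input in \cite{Bellamy}, comes out of the argument.

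The idea of approaching the theorem through the comparison of $G$ with its maximal torus is Bellamy's, and the coordinates $t_j,z_j$ come from the abelianization of \cite{BDG,BFN}. Extending a form by showing that it is logarithmic with zero residue is a familiar strategy; see for instance \cite{Namikawa}. Our use of fractional orders is a version of the standard calculation with forms under a ramified cover, as in \cite[Lemma~2.3]{Bellamy}. What appears to be new is Lemma~\ref{lem:valuation}, and the fact that it suffices.

\section{The proof}

\subsection{An observation about valuations}\label{sec:valuations}

Varieties are irreducible and defined over $\C$. Let
\[
K=\C(t_1,\dots,t_n,z_1,\dots,z_n),\qquad
\omega=\sum_{j=1}^n dt_j\wedge\frac{dz_j}{z_j}\in\Omega^2_{K}.
\]
Fix linear forms $\chi_1,\dots,\chi_m$ in $t_1,\dots,t_n$ with integer coefficients. We view a rational linear form in the $t_j$ both as an element of $K$ and as a function on $\Q^n$. For $\lambda\in\Z^n$, put
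\begin{equation}\label{eq:monopole}
z^\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n},\qquad
r^\lambda=z^\lambda\prod_{i\,:\,\chi_i(\lambda)<0}\chi_i^{-\chi_i(\lambda)} .
\end{equation}
Let $B\subset K$ be the $\C$-algebra generated by the $t_j$ and the $r^\lambda$. Its field of fractions is $K$.

\begin{lem}\label{lem:valuation}
Let $v\colon K\to\Q\cup\{\infty\}$ be a valuation that is non-negative on $B$. Then the linear form $\xi=\sum_j v(z_j)\,t_j$ satisfies $v(\xi)>0$.
\end{lem}

\begin{proof}
By definition, $\xi(\lambda)=v(z^\lambda)$ for $\lambda\in\Z^n$. Let $I=\{i : v(\chi_i)>0\}$, so that $v(\chi_i)=0$ for $i\notin I$. Suppose that $\chi_i(\lambda)=0$ for all $i\in I$. Then only indices outside $I$ occur in the products defining $r^{\lambda}$ and $r^{-\lambda}$. Therefore
\[
0\le v(r^{\pm\lambda})=v(z^{\pm\lambda})=\pm\xi(\lambda),
\]
and $\xi(\lambda)=0$. Thus $\xi$ vanishes on the common kernel in $\Q^n$ of the $\chi_i$ with $i\in I$. It is then a linear combination of these forms, each of which has positive valuation.
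\end{proof}

\subsection{Expansion along a divisor}

We use the Newton--Puiseux theorem \cite[Chapter~IV, \S2, Proposition~8]{Serre}: if $E$ is an algebraically closed field of characteristic zero, then the field $\bigcup_{e\ge1}E(\!(x^{1/e})\!)$ is algebraically closed.

\begin{prop}\label{prop:regular}
Let $Z$ be a smooth variety with function field $F$. Suppose that $K$ is a finite extension of $F$, and that every element of $B$ is integral over $\cO(Z)$. If $\eta$ is a rational $2$-form on $Z$ whose image in $\Omega^2_K$ is $\omega$, then $\eta$ is regular.
\end{prop}

\begin{proof}
Since $Z$ is smooth, it is enough to show that $\eta$ has no pole along any prime divisor $D$. At a smooth point of $D$, choose local coordinates $x,y_1,\dots,y_{2n-1}\in F$ with $D=\{x=0\}$. Let $\partial_x,\partial_1,\dots,\partial_{2n-1}$ be the coordinate vector fields. The \emph{coefficients} of a $2$-form will be those in the basis $dx\wedge dy_k$, $dy_k\wedge dy_l$ $(k<l)$.

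Let $E$ be an algebraic closure of $\C(D)$, let $L=\bigcup_e E(\!(x^{1/e})\!)$, and let $v\colon L\to\Q\cup\{\infty\}$ be the order in $x$. Taylor expansion,
\[
f\longmapsto\sum_{p\ge0}(\partial_x^pf)|_D\,\frac{x^p}{p!}\qquad(f\in\cO_{Z,D}),
\]
defines an embedding $F\subset L$ under which $v$ restricts to the order of vanishing along $D$. By the Newton--Puiseux theorem, it extends to an embedding $K\subset L$. The valuation ring of $v$ is integrally closed in $L$ and contains $\cO(Z)$, so $v$ is non-negative on $B$.

Each $\partial_k$ is tangent to $D$, so it induces a derivation of $\C(D)$ and hence of $E$. The coordinate vector fields therefore extend from $F$ to $L$, acting term by term:
\[
\partial_k(cx^a)=(\partial_kc)\,x^a,\qquad \partial_x(cx^a)=ac\,x^{a-1}\qquad(c\in E,\ a\in\Q).
\]
For $f\in L$, put $df=(\partial_xf)\,dx+\sum_k(\partial_kf)\,dy_k$. On $K$ this is the usual differential, because derivations extend uniquely from $F$ to $K$. As $\partial_x$ kills the constant term of a series, we have
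\begin{equation}\label{eq:orders}
v(\partial_kf)\ge v(f)\quad\text{and}\quad v(\partial_xf)>-1\qquad\text{whenever } v(f)\ge0.
\end{equation}

Now write $z_j=x^{v(z_j)}u_j$, where $u_j\in L$ has order zero. With $\xi=\sum_jv(z_j)\,t_j$, we get
\[
\eta=\sum_j dt_j\wedge\frac{du_j}{u_j}\;+\;d\xi\wedge\frac{dx}{x}.
\]
Each coefficient of the first sum is a sum of terms $\pm u_j^{-1}(\partial t_j)(\partial'u_j)$, where $\partial$ and $\partial'$ are distinct coordinate vector fields. At most one of the two is $\partial_x$, so these terms have order $>-1$ by \eqref{eq:orders}. The non-zero coefficients of $d\xi\wedge dx/x$ have the form $-x^{-1}\partial_k\xi$. By \eqref{eq:orders} and Lemma~\ref{lem:valuation}, their order is at least $v(\xi)-1>-1$.

So every coefficient of $\eta$ has order $>-1$. But these coefficients lie in $F$, where non-zero elements have integer order. Hence they have order $\ge0$.
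\end{proof}

\subsection{Coulomb branches}\label{sec:coulomb}

Let $G^\circ$ be the identity component of $G$, with maximal torus $T$ and Weyl group $W$. Identify the cocharacter lattice of $T$ with $\Z^n$. Then $t_1,\dots,t_n$ are coordinates on $\mathfrak t=\operatorname{Lie}T$, and $z_1,\dots,z_n$ are coordinates on the dual torus $T^\vee$. In Section~\ref{sec:valuations}, take $\chi_1,\dots,\chi_m$ to be the weights of $N$, listed with multiplicity. Give $K$ the Poisson bracket defined by $\omega$, with the sign convention that agrees with \cite{BFN}. Write
\[
A=\C[\MC(G,N)],\qquad A^\circ=\C[\MC(G^\circ,N)].
\]
We need the following results of Braverman, Finkelberg and Nakajima.

\begin{enumerate}[(a)]
\item The algebra $A^\circ$ is a finitely generated normal domain, and $A=(A^\circ)^{G/G^\circ}$ as Poisson algebras \cite[Corollary~5.22, Propositions~6.8 and~6.12, Remarks~2.8(3)]{BFN}.

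\item There is a Poisson embedding of $\C[\MC(T,N|_T)]$ in $\C[\MC(T,0)]=\C[\mathfrak t\times T^\vee]\subset K$ whose image is $B$. The elements \eqref{eq:monopole} are the images of the monopole operators \cite[Theorem~4.1, 4(ii), 4(vi)]{BFN}.

\item The group $W$ acts on $B$ by Poisson automorphisms, and there is a Poisson embedding $B^W\hookrightarrow A^\circ$ that induces an isomorphism of fraction fields \cite[Lemmas~5.9 and~5.10, Remark~5.23]{BFN}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), $X=\MC(G,N)$ is a normal variety. Let $F$ be its function field. By (a)--(c), we have inclusions of Poisson algebras
\[
B^W\subset A^\circ\subset K^W\subset K,\qquad A\subset A^\circ.
\]
The groups $W$ and $G/G^\circ$ are finite, so $B$ is integral over $B^W$ and $A^\circ$ is integral over $A$. Hence every element of $B$ is integral over $A$, and $K$ is a finite extension of $F$.

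In particular $\Omega^1_K=K\otimes_F\Omega^1_F$, so the Poisson bivector $\pi$ of $X$ becomes that of $K$ after extending scalars. Therefore $\pi$ is generically non-degenerate, and its inverse is a rational $2$-form $\eta$ on $X$ with image $\omega$ in $\Omega^2_K$. The form $\eta$ is closed because $\omega$ is.

If $Z\to X$ is any birational morphism with $Z$ smooth, then $A\subset\cO(Z)$, and Proposition~\ref{prop:regular} shows that $\eta$ is regular on $Z$. Take $Z$ first to be the smooth locus of $X$. There $\pi$ and $\eta$ are both regular and generically inverse to each other. So they are inverse everywhere, and $\eta$ is a symplectic form. Taking $Z$ to be a resolution of singularities of $X$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beauville}
A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.

\bibitem{Bellamy}
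G.~Bellamy, \emph{Coulomb branches have symplectic singularities}, Lett. Math. Phys. \textbf{113} (2023), Paper No.~104.

\bibitem{BielawskiFoscolo}
R.~Bielawski and L.~Foscolo, \emph{Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches}, arXiv:2304.08125.

\bibitem{BFN}
A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem{BDG}
M.~Bullimore, T.~Dimofte and D.~Gaiotto, \emph{The Coulomb branch of 3d $\mathcal N=4$ theories}, Comm. Math. Phys. \textbf{354} (2017), 671--751.

\bibitem{Ginzburg}
V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.

\bibitem{Kaledin}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

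\bibitem{Nakajima}
H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, I}, Adv. Theor. Math. Phys. \textbf{20} (2016), 595--669.

\bibitem{Namikawa}
Y.~Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001), 123--147.

\bibitem{Serre}
J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem{Webster}
B.~Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem{Weekes}
A.~Weekes, \emph{Quiver gauge theories and symplectic singularities}, Adv. Math. \textbf{396} (2022), Paper No.~108185.

\end{thebibliography}

\end{document}
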